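\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\mom}{\mathsf{m}}

\begin{document}

\title{A Weyl law for $\kappa$-Minkowski space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the singular value asymptotics of Matassa's modular spectral triple for $\kappa$-Minkowski space, in every dimension. For each function in the coordinate algebra, the operators which define the spectral dimension obey a Weyl law. Its coefficient is a non-commutative $L^p$ norm associated to the invariant KMS weight. We then characterize the measurable elements which obey this law. For $p>2$ all of them do. For $p\leq2$ a finite $L^p$ norm is not enough, and we give a necessary and sufficient condition in terms of averages over a lattice. At $p=2$ two logarithmic moments suffice, and neither can be weakened. Finally we show that the Dixmier trace recovers the KMS weight on the whole von Neumann algebra, and that on the coordinate algebra every normalized trace does so.
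\end{abstract}

\tableofcontents

\section{Introduction}

The coordinates of \textit{$\kappa$-Minkowski} space satisfy $[x_0,x_j]=i\lambda x_j$, where $\lambda=\kappa^{-1}$. This space arose as a homogeneous space for the $\kappa$-Poincar\'e algebra \cite{luk,maj}, and it has become a test case for the description of quantum spaces by spectral triples. A basic demand on such a description is that the dimension and the integral can be read off from the spectrum, as in Connes' trace theorem \cite{connes}.

Matassa \cite{mat1} approached this problem in two dimensions, using the algebra $\cA$ of Durhuus and Sitarz \cite{dusi} and its invariant KMS weight $\omega$. He singled out a Dirac operator $\cD$ with bounded twisted commutators, and replaced the operator trace by the weight $\Tr(\cE\,\cdot)$, where $\cE=e^{-\lambda P_0}$. His main result is that the spectral dimension is then two, and that the residue of the zeta function is proportional to $\omega$. In \cite{mat2} he extended this to $n$ dimensions and to the weights $\Tr(\cE^\alpha\,\cdot)$, and continued the zeta function meromorphically. These results locate a threshold of summability for smooth functions. They do not give the asymptotics of the singular values, nor do they show that the operator at the threshold is weak trace class.

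In this paper we obtain these asymptotics. For $\mu\neq0$ consider
\begin{equation}\label{eq:g}
g=\cE^\alpha(\cD^2+\mu^2)^{-\beta/2}\ ,\qquad 0<\alpha<\beta\ ,\qquad p=\frac{n-1}{\beta-\alpha}\ .
\end{equation}
This is the whole range of parameters for which $\pi(f)g$ can be compact. Denote by $N(t,T)$ the number of singular values of $T$ larger than $t$. We prove in Theorem \ref{thm:smooth} that for every $f\in\cA$
\begin{equation}\label{eq:weyl}
\lim_{t\to0}t^pN(t,\pi(f)g)=2^{[n/2]}\lambda^{\alpha p-1}c\,\|f\|_p^p\ ,\qquad
c=\frac{\pi^{(n-1)/2}\,\Gamma(\alpha p/2)}{(n-1)(2\pi)^n\,\Gamma(\beta p/2)}\ .
\end{equation}
Here $\|f\|_p$ is the Haagerup $L^p$ norm associated to $\omega$. The spectral dimension found in \cite{mat1,mat2} corresponds to $p=1$.

One would like (\ref{eq:weyl}) to hold for every measurable element, with no hypothesis at all. We show that this is true if and only if $p>2$ (Theorem \ref{thm:large} and Proposition \ref{prop:counter}). For $p\leq2$ we give necessary and sufficient conditions, both for membership in the weak Schatten class and for the Weyl law (Theorem \ref{thm:small}). They involve only the averages of the element over the cubes of a lattice. At the critical value $p=2$ it is enough to have finite moments of $\log(2+|x_0|)$ and $\log(2+|\vec x|^{-1})$ (Theorem \ref{thm:log}), and neither logarithm can be replaced by a function of slower growth.

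As a consequence we obtain Connes' integration formula (Theorem \ref{thm:integral}). For $G=\cE(\cD^2+\mu^2)^{-n/2}$, the Dixmier trace of $G^{1/2}xG^{1/2}$ is a fixed multiple of $\omega(x)$ for \textit{every} positive $x$ in the von Neumann algebra, infinite values included. For $f\in\cA$, all normalized traces on the weak trace class take the corresponding value on $\pi(f)G$.

Let us compare with earlier work. In the commutative case the division into $p>2$, $p=2$ and $p<2$, and the use of lattice norms, go back to Cwikel \cite{cwikel} and to Birman and Solomyak \cite{bs77,bks}. The failure of the Weyl law at $p=2$ was studied in \cite{bl,ls}. Non-commutative versions have been obtained for algebras with a trace. These include Cwikel estimates \cite{lesz}, Weyl laws for spectral triples with compact resolvent \cite{ponge}, and the $L\log L$ endpoint on quantum tori \cite{lz}. Closest to our problem is the Weyl law of McDonald, Xiong and Zhang \cite{mxz} for classical operators with operator-valued symbols. It does not apply here, because our symbols are homogeneous only up to a unitary group, as in Schulze's edge calculus \cite{schulze}, and need not be smooth. Another spectral triple for $\kappa$-Minkowski space, of spectral dimension one, was studied in \cite{ims}.

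We take from \cite{mat1,mat2} only the construction of the triple. Summability is proved anew, since the symbol criterion used there requires integrable derivatives, while each spatial derivative of the symbol produces an exponentially growing factor.

\section{The spectral triple}

In this section we write the triple in a form where the algebra acts by operator-valued functions. This allows us to define measurable elements and their $L^p$ norms explicitly.

\subsection{The algebra and the Hilbert space}

Let $n\geq2$ and $d=n-1$. The algebra $\cA$ consists of the Schwartz functions $f$ on $\R^n$ such that $\tilde f(s,\vec x)=\int e^{-isx_0}f(x_0,\vec x)dx_0$ vanishes for large $|s|$. Its operations are
\[
\widetilde{f\star f'}(s,\vec x)=\int\tilde f(s-s',\vec x)\tilde f'(s',e^{-\lambda(s-s')}\vec x)\frac{ds'}{2\pi}\ ,\qquad
\widetilde{f^*}(s,\vec x)=\overline{\tilde f(-s,e^{-\lambda s}\vec x)}\ .
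\]
The weight is $\omega(f)=\int f(x)d^nx$, and $\pi$ is the GNS representation on $\cH_r$. With $P_j=-i\partial_j$, the Dirac operator on $\cH_r\otimes\mathbb{C}^{2^{[n/2]}}$ is $\cD=\Gamma^0\lambda^{-1}(1-\cE)+\sum_{j\geq1}\Gamma^jP_j$.

We make two simplifications. Since $\cD^2$ is scalar on spinors, we work on $\cH_r$, which removes the factor $2^{[n/2]}$ from (\ref{eq:weyl}). We also set $\lambda=1$. Indeed, the substitution $f(x)\mapsto f(\lambda x)$ divides $\omega$ and $\|\cdot\|_p^p$ by $\lambda^n$ and multiplies $\cD$ by $\lambda$. This accounts for the factor $\lambda^{\beta p-n}=\lambda^{\alpha p-1}$.

The formulae above give $\omega(\psi^*\star\psi)=(2\pi)^{-1}\iint|\tilde\psi(s,e^sk)|^2ds\,dk$. Hence the map $\psi\mapsto(2\pi)^{-1/2}\tilde\psi(s,e^sk)$ identifies $\cH_r$ with $L^2(\R^d_k;\cK)$, where $\cK=L^2(\R_s)$. Setting $u=-i\nabla_k$ we have
\[
P_0=s\ ,\qquad\vec P=e^{-s}u\ ,\qquad\cD^2=(1-e^{-s})^2+e^{-2s}|u|^2\ .
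\]
The operator $\pi(f)$ is multiplication by the function $k\mapsto\pi_k(f)$, where $\pi_k(f)$ is the operator on $\cK$ with kernel $(2\pi)^{-1}\tilde f(s-s',e^sk)$. These are the familiar representations of the affine group, see for example \cite{ims}. If $k=\theta$ is a unit vector, the coordinates $x_0$ and $|\vec x|$ act on $\cK$ as $X_0=i\partial_s$ and $R=e^s$. We write $V_r=e^{-irX_0}$, so that $(V_rv)(s)=v(s+r)$. Then $\pi_{e^rk}(f)=V_r\pi_k(f)V_r^*$.

\subsection{Measurable elements}

We denote by $\sigma_1(T)\geq\sigma_2(T)\geq\dots$ the singular values of an operator and by $\cL_q$ the Schatten classes. We also write $\langle x\rangle=(1+|x|^2)^{1/2}$.

\begin{defn}
A \textit{field} is a measurable family of linear maps $F(k)$, $k\in\R^d$, from the compactly supported vectors of $\cK$ to $\cK$, such that $F(k)1_I(s)$ is bounded for each bounded interval $I$. We put $\sigma_i(F(k))=\sup_I\sigma_i(F(k)1_I)$. A \textit{measurable element} is a field $a$ with $a(e^rk)=V_ra(k)V_r^*$. For $0<p<\infty$ we define
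\[
\|a\|_p^p=2\pi\int_{S^{d-1}}\sum_i\sigma_i\big(a(\theta)R^{d/p}\big)^pd\theta\in[0,\infty]\ .
\]
\end{defn}

The bounded measurable elements form the algebra $\cM=L^\infty(S^{d-1};\mathcal B(\cK))$. Every element with a kernel in $C_c^\infty(S^{d-1}\times\R^2)$ lies in $\pi(\cA)$, so $\cM=\pi(\cA)''$. We identify $f\in\cA$ with $\pi(f)$.

Integrating the square of the kernel gives $\|f\|_2^2=\omega(f^*\star f)$. Thus $\omega$ extends to the normal weight $\omega(x)=\|x^{1/2}\|_2^2$ on $\cM_+$. Its density with respect to the trace $2\pi\int\Tr(\cdot)d\theta$ is the Duflo--Moore operator $R^d$ \cite{dm}. Therefore $\|a\|_p$ is the norm of $aR^{d/p}$ in the Haagerup $L^p$ space \cite{haagerup}.

If $w$ is a bounded operator on $\cH_r$ commuting with $s$, we define $(Fw\psi)(k)=F(k)(w\psi)(k)$ for $\psi$ of bounded support in $s$. Unless this extends to a bounded operator on $\cH_r$, we declare all its norms and counting functions to be infinite. We will often use the unitaries
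\[
(Z_r\psi)(s,k)=e^{dr/2}\psi(s-r,e^rk)\ .
\]
They commute with $\vec P$ and with all measurable elements. Conjugation by $Z_r$ sends $s$, $k$, $u$ to $s-r$, $e^rk$, $e^{-r}u$.

\begin{lem}\label{lem:hs}
For $a\in\cM$ and a bounded function $v\in L^2(\R^n)$, the squared Hilbert--Schmidt norm of $a\,v(P)$ is $(2\pi)^{-n}\|a\|_2^2\int|v|^2$.
\end{lem}
\begin{proof}
Put $m(s)=\int|v(s,\vec p)|^2d\vec p$. Integrating the square of the kernel and writing $k=e^r\theta$, we obtain
\[
(2\pi)^{-d}\int\|a(k)e^{ds/2}m(s)^{1/2}\|_{\cL_2}^2dk=(2\pi)^{-d}\iint\|a(\theta)e^{ds/2}m(s-r)^{1/2}\|_{\cL_2}^2dr\,d\theta\ .
\]
The integral over $r$ gives the result.
\end{proof}

The next lemma contains all that we need to know about $\cA$. Let $E_j=1_{[j-1,j)}(s)$.

\begin{lem}\label{lem:factor}
Let $f\in\cA$ and $\gamma,q,M>0$. For $j\in\Z$ we can write $\pi_k(f)e^{\gamma s}E_j=e^{\gamma j}B_j(k)\Lambda_j$, where $\Lambda_j$ does not depend on $k$, and
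\[
\|B_j(k)\|\leq C\langle e^jk\rangle^{-M}\ ,\qquad\|\Lambda_j\|_{\cL_q}\leq C\ ,
\]
uniformly in $j$ and $k$. In particular $\|f\|_p<\infty$ for all $p$.
\end{lem}
\begin{proof}
We have $\pi_k(f)e^{\gamma s}E_j=e^{\gamma j}V_j^*\pi_{e^jk}(f)e^{\gamma s}E_0V_j$, so it suffices to treat $j=0$. Let $\zeta\in C_c^\infty(\R)$ equal one on $[-1,0]$, let $H=s^2-\partial_s^2$, and take an integer $m>1/q$. Put $B_0(k)=\pi_k(f)\zeta H^m$ and $\Lambda_0=H^{-m}e^{\gamma s}E_0\in\cL_q$. The kernel of $B_0(k)$ is supported in a fixed square and is $O(\langle k\rangle^{-M})$, which proves the estimates. Taking $q\leq1$ and $M>\gamma$, and summing $q$-th powers over $j$, we see that $\pi_\theta(f)R^\gamma$ is bounded in $\cL_q$ uniformly in $\theta$.
\end{proof}

\section{The counting function}

Here we collect three general lemmas on counting functions. They concern stability under projections, the semiclassical limit, and the comparison of a Fourier multiplier with averaging over a lattice.

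\subsection{A stability lemma}

We use the standard inequalities \cite[Chapter 11]{bs}
\begin{equation}\label{eq:fan}
N(t+t',S+T)\leq N(t,S)+N(t',T)\ ,\qquad N(tt',ST)\leq N(t,S)+N(t',T)\ .
\end{equation}
The weak Schatten class $\cL_{p,\infty}$ is defined by $\|T\|_{p,\infty}^p=\sup_tt^pN(t,T)<\infty$. We put $\delta_p(T)=\limsup_{t\to0}t^pN(t,T)$, and call $T$ \textit{negligible} if $\delta_p(T)=0$. By (\ref{eq:fan}), both $\|T\|_{p,\infty}^{p/(p+1)}$ and $\delta_p(T)^{1/(p+1)}$ are subadditive. Moreover, the existence and the value of $\lim t^pN(t,T)$ pass from $T_j$ to $T$ whenever $\delta_p(T-T_j)\to0$.

The following statement is in the spirit of the Brezis--Lieb lemma \cite{brl}.

\begin{lem}\label{lem:stable}
Let $X_L$, $L\geq1$, be compact operators and $\Pi_j$ projections. Suppose that $L^{-d}N(\eta,X_L)\leq C\eta^{-p}$, and that for every $\eta>0$
\[
\lim_{L\to\infty}L^{-d}N(\eta,X_L)=c_0\eta^{-p}=\lim_{j\to\infty}\liminf_{L\to\infty}L^{-d}N(\eta,\Pi_jX_L)\ .
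\]
Then
\begin{equation}\label{eq:defect}
\lim_{j\to\infty}\limsup_{L\to\infty}L^{-d}N(\eta,(1-\Pi_j)X_L)=0\qquad\text{for every }\eta>0\ .
\end{equation}
\end{lem}
\begin{proof}
Put $y=X_L^*X_L$ and $x=X_L^*\Pi_jX_L$. The function $\Theta(z)=z/(1+z)$ is operator monotone, so $B=\Theta(y)-\Theta(x)\geq0$. Fix an integer $m>p/2$. McCarthy's inequality \cite{mccarthy} for positive operators gives $\Tr B^m\leq\Tr\Theta(y)^m-\Tr\Theta(x)^m$. We have
\[
\Tr\Theta(y)^m=\int_0^\infty N(\eta,X_L)\,d\big(\Theta(\eta^2)^m\big)\ ,
\]
and similarly for $x$. Dominated convergence for $y$ and Fatou's lemma for $x$ show that $\limsup_LL^{-d}\Tr B^m\to0$ as $j\to\infty$.

Now $|(1-\Pi_j)X_L|^2=y-x=(1+x)B(1+y)$. By (\ref{eq:fan}), for any $\rho>0$,
\[
N(\eta,(1-\Pi_j)X_L)\leq2N(\rho,X_L)+(1+\rho^2)^{2m}\eta^{-2m}\Tr B^m\ .
\]
Divide by $L^d$ and let $L$, $j$ and $\rho$ tend to infinity, in this order.
\end{proof}

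\subsection{The semiclassical limit}

Let $\varphi=\langle u\rangle^{-\beta}$. Let $\E$ be the projection onto the functions of $k$ which are constant on each cube $Q_l=l+[0,1)^d$, $l\in\Z^d$. The letter $w$ stands for either of these operators, and $w_L=Z_{\log L}wZ_{\log L}^*$. Thus $\varphi_L=\langle u/L\rangle^{-\beta}$, while $\E_L$ averages over cubes of side $1/L$. For a field $F$ we define
\[
N_\varphi(\eta,F)=\iint N\big(\eta,\langle u\rangle^{-\beta}F(k)\big)\frac{dk\,du}{(2\pi)^d}\ ,\qquad N_\E(\eta,F)=\int N(\eta,F(k))dk\ .
\]
The next lemma combines the Kato--Seiler--Simon inequality \cite{simon} with Szeg\H{o}'s method of moments.

\begin{lem}\label{lem:szego}
Let $2\leq q<\infty$, $\beta q>d$ and $F\in L^q(\R^d;\cL_q)$. Then $\|Fw_L\|_{\cL_q}^q\leq CL^d\|F\|_{L^q}^q$ for all $L>0$. If $F_L\to F$ in $L^q(\R^d;\cL_q)$ as $L\to\infty$, then for $0<\eta'<\eta$
\[
N_w(\eta,F)\leq\liminf_{L\to\infty}L^{-d}N(\eta,F_Lw_L)\leq\limsup_{L\to\infty}L^{-d}N(\eta,F_Lw_L)\leq N_w(\eta',F)\ .
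\]
\end{lem}
\begin{proof}
For any function $\phi$ we have
\[
\|F\phi(u/L)\|_{\cL_q}\leq(L/2\pi)^{d/q}\|F\|_{L^q}\|\phi\|_{L^q}\ ,\qquad\|F\E_L\|_{\cL_q}\leq L^{d/q}\|F\|_{L^q}\ .
\]
Indeed these are equalities for $q=2$ and are obvious for $q=\infty$, so they follow by complex interpolation.

We use these bounds, Chebyshev's inequality, (\ref{eq:fan}) and the right continuity of $N_w$ in $\eta$ to approximate $F$ and $\varphi$ in $L^q$. We may thus assume that $F_L=F$ is a continuous, compactly supported, matrix-valued function, and replace $\varphi$ by a real $\phi\in C_c^\infty$. Put $B=F^*F$ and let $\rho_L(k)=L^d\rho(Lk)$ be the convolution kernel of $\phi(u/L)^2$. For $m\geq1$
\[
\Tr|F\phi(u/L)|^{2m}=\int\Tr\big(B(k_1)\cdots B(k_m)\big)\rho_L(k_1-k_2)\cdots\rho_L(k_m-k_1)dk_1\cdots dk_m\ .
\]
Substituting $k_i=k_1+z_i/L$ for $i\geq2$, we find that $L^{-d}$ times this expression tends to $(2\pi)^{-d}\int\phi^{2m}\int\Tr B^m$. Likewise $L^{-d}\Tr|F\E_L|^{2m}\to\int\Tr B^m$, by Riemann sums. The operators are uniformly bounded, so convergence of the moments gives weak convergence of the distributions of the singular values away from zero. The inequalities follow.
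\end{proof}

\subsection{Comparison with a lattice}

The following is an operator-valued form of the lattice estimates of \cite{bs77,bks}.

\begin{lem}\label{lem:lattice}
Let $d/\beta<q\leq2$. There is a constant $C$ such that, for every field $F$ and all $t,L>0$,
\[
N(t,F\E_L)\leq2^dN(t/C,F\varphi_L)\ ,\qquad N(t,F\varphi_L)\leq C\sum_{i\geq0}2^{iq}N(2^it/C,F\E_L)\ .
\]
In particular $\|F\varphi\|_{q',\infty}\asymp\|F\E\|_{q',\infty}$ for every $q'>q$.
\end{lem}
\begin{proof}
By dilation we may take $L=1$. Fix $\chi\in C_c^\infty((-\frac12,\frac32)^d)$ equal to one on $Q_0$, and put $\chi_l=\chi(\cdot-l)$. Note that $\varphi$ maps $L^2$ isometrically onto the Sobolev space $H^\beta(\R^d;\cK)$. The two Sobolev estimates below follow from the Leibniz rule for integer $\beta$, and by interpolation in general.

Let $\Lambda$ be a class of $\Z^d$ modulo $2$, and $1_\Lambda$ the indicator of the union of its cubes. The functions $\chi_l$, $l\in\Lambda$, have disjoint supports. Hence $J\psi=\sum_{l\in\Lambda}\chi_l\int_{Q_l}\psi$ is bounded from $L^2$ to $H^\beta$, and $1_\Lambda F\E=1_\Lambda(F\varphi)(\varphi^{-1}J)$. Since $F\E$ is the direct sum of these $2^d$ operators, the first inequality follows.

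For the second, expand $\chi_l\,\varphi\psi$ in a Fourier series on $l+[-\frac12,\frac32]^d$, with coefficients $\psi_{l,\nu}\in\cK$. Then $\sum_{l,\nu}\langle\nu\rangle^{2\beta}\|\psi_{l,\nu}\|^2\leq C\|\psi\|^2$, and the series converge absolutely because $2\beta>d$. Put $J_\nu\psi=\langle\nu\rangle^\beta\sum_l\psi_{l,\nu}1_{Q_l}$ and $B=F\E$. We obtain
\[
F\varphi=\sum_{\nu\in\Z^d}\langle\nu\rangle^{-\beta}e^{i\pi\nu\cdot k}BJ_\nu\ ,\qquad\sum_\nu J_\nu^*J_\nu\leq C\ .
\]
So it suffices to estimate the row operator with entries $\langle\nu\rangle^{-\beta}e^{i\pi\nu\cdot k}B$, and we may assume $N(t,B)<\infty$.

The part of $B$ with singular values at most $t$ gives a row of norm at most $Ct$. The remaining row is a sum of rank one operators with mutually orthogonal initial spaces. Their norms are $\langle\nu\rangle^{-\beta}\sigma_j$, where $\sigma_j=\sigma_j(B)>t$. We count those of norm larger than $t$ by their rank, and bound the others in Hilbert--Schmidt norm. The counting function of this row at $t$ is then at most
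\[
\sum_\nu\sum_{\sigma_j>t}\min\big(1,\langle\nu\rangle^{-2\beta}\sigma_j^2/t^2\big)\leq C\sum_{\sigma_j>t}(\sigma_j/t)^q\leq C\sum_{i\geq0}2^{iq}N(2^it,B)\ .
\]
We conclude by (\ref{eq:fan}).
\end{proof}

\section{The Weyl law}

In this section we prove the Weyl law and characterize the elements which obey it. The parameters are as in (\ref{eq:g}), and we put $\gamma=\beta-\alpha=d/p$. Notice that $\beta p>d$.

\begin{defn}
A measurable element $a$ \textit{obeys the Weyl law} if $\lim_{t\to0}t^pN(t,ag)=c\|a\|_p^p$ in $[0,\infty]$, with $c$ as in (\ref{eq:weyl}).
\end{defn}

\subsection{Reduction to a model operator}

Given $a$, define the field $F(k)=a(k)e^{\gamma s}$. Then
\[
ag=Fh\ ,\qquad h=\big((e^s-1)^2+\mu^2e^{2s}+|u|^2\big)^{-\beta/2}\ .
\]
For $s<0$ the ratio $h/\varphi$ is bounded above and below, and it tends to one uniformly in $u$ as $s\to-\infty$. This suggests the model operators
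\[
Y_w=F1_{s<0}\,w\ ,\qquad Y_{w,L}=F1_{s<\log L}\,w_L\ .
\]
The field $F$ satisfies $F(e^rk)=e^{-\gamma r}V_rF(k)V_r^*$, which has two consequences. The first is the exact scaling relation
\begin{equation}\label{eq:scaling}
Z_{\log L}Y_wZ_{\log L}^*=L^{-\gamma}Y_{w,L}\ ,\qquad\text{so that}\qquad N(\eta L^{-\gamma},Y_w)=N(\eta,Y_{w,L})\ .
\end{equation}
The second is obtained by integrating in polar coordinates, and reads
\begin{equation}\label{eq:volume}
N_w(\eta,F)=c_w\|a\|_p^p\,\eta^{-p}\ ,\qquad c_\E=\frac1{2\pi d}\ ,\qquad c_\varphi=\frac{c_\E}{(2\pi)^d}\int\langle u\rangle^{-\beta p}du=c\ .
\end{equation}
We say that $Y_w$ obeys the Weyl law if $t^pN(t,Y_w)\to c_w\|a\|_p^p$. Half of this statement is always true.

\begin{prop}\label{prop:lower}
For every measurable element $a$ and every $b\leq0$ we have
\[
\liminf_{t\to0}t^pN(t,Y_w1_{s<b})\geq c_w\|a\|_p^p\ ,\qquad\liminf_{t\to0}t^pN(t,ag1_{s<b})\geq c\|a\|_p^p\ .
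\]
In particular, if $\|a\|_p=\infty$ then $a$ obeys the Weyl law and $ag\notin\cL_{p,\infty}$.
\end{prop}
\begin{proof}
Let $I$ be a bounded interval and $O_j$ the projection onto the first $j$ vectors of a basis of $\cK$. Put $F_{I,j}(k)=O_jF(k)1_I$ if $|k|+\|F(k)1_I\|\leq j$, and zero otherwise. For large $L$, the operator $F_{I,j}w_L$ is obtained from $F1_{s<b+\log L}w_L$ by multiplying with projections. By scaling and Lemma \ref{lem:szego}, the first lower limit is at least $N_w(1,F_{I,j})$. As $j\to\infty$ and then $I\uparrow\R$, this increases to $N_w(1,F)$, which is given by (\ref{eq:volume}).

The second inequality follows from the first. Indeed we may decrease $b$, and $h/\varphi\to1$ as $s\to-\infty$.
\end{proof}

\begin{prop}\label{prop:model}
For every $q>0$ we have $\|ag1_{s\geq0}\|_{q,\infty}\leq C\|agE_0\|_{q,\infty}$. Moreover $\|ag\|_{p,\infty}\asymp\|Y_\varphi\|_{p,\infty}$, and $a$ obeys the Weyl law if and only if $Y_\varphi$ does.
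\end{prop}
\begin{proof}
For $s\geq-1$ we have $g\asymp e^{-\alpha s}\langle\vec P\rangle^{-\beta}$. Since $Z_j$ commutes with $a$ and $\vec P$, it follows that
\[
agE_j=e^{-\alpha j}Z_j(agE_0)Z_j^*b_j\ ,\qquad j\geq1\ ,
\]
with uniformly bounded operators $b_j$. Summing over $j$ proves the first claim. It also shows that $ag1_{s\geq0}$ is negligible whenever $agE_0$ is. The second claim follows because $ag1_{s<0}=Y_\varphi\,h/\varphi$.

For the last claim we may assume $\|a\|_p<\infty$. Suppose that $T=ag$ or $T=Y_\varphi$ obeys the law, and let $b\leq-1$. By Proposition \ref{prop:lower}, Lemma \ref{lem:stable} applies to $X_L=L^\gamma T^*$ and the constant sequence $\Pi_j=1_{s<b}$. So $T1_{s\geq b}$ is negligible. By the first paragraph, both $ag1_{s\geq b}$ and $Y_\varphi1_{s\geq b}$ are then negligible. The remaining parts differ by the factor $h/\varphi$ restricted to $s<b$, and we conclude by letting $b\to-\infty$.
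\end{proof}

\subsection{The case $p>2$}

In this range no hypothesis is needed. The proof is the usual truncation argument behind estimates of Cwikel type.

\begin{thm}\label{thm:large}
If $p>2$, then every measurable element $a$ obeys the Weyl law, and $\|ag\|_{p,\infty}\asymp\|a\|_p$.
\end{thm}
\begin{proof}
By Propositions \ref{prop:lower} and \ref{prop:model} we only need upper bounds for $Y_\varphi$, when $\|a\|_p<\infty$. Choose $q$ with $\max(2,d/\beta)<q<p$. For $0<\varepsilon<1$, let $F_\varepsilon(k)$ be the part of $F(k)$ with singular values larger than $\varepsilon$. By (\ref{eq:volume}) we have $\|F_\varepsilon\|_{L^q}^q=C\varepsilon^{q-p}\|a\|_p^p$, and by (\ref{eq:scaling})
\[
N(L^{-\gamma},Y_\varphi)\leq N(1-\varepsilon,F_\varepsilon1_{s<\log L}\,\varphi_L)\ .
\]
With $\varepsilon=1/2$, the norm bound in Lemma \ref{lem:szego} gives $\|Y_\varphi\|_{p,\infty}\leq C\|a\|_p$. For small $\varepsilon$, the second part of that lemma gives $\delta_p(Y_\varphi)\leq c\|a\|_p^p(1-2\varepsilon)^{-p}$. Now let $\varepsilon\to0$.
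\end{proof}

\subsection{The case $p\leq2$}

Now $\beta>d/2$, so Lemma \ref{lem:lattice} is available. We introduce the local averages
\[
A_l=\int_{Q_l}1_{s<0}\,e^{\gamma s}a(k)^*a(k)e^{\gamma s}\,1_{s<0}\ dk\ ,\qquad A=\bigoplus_{l\in\Z^d}A_l^{1/2}\ ,
\]
where the integrals are understood as quadratic forms on $L^2(-\infty,0)$. The operator $Y_\E$ is block diagonal with respect to the cubes, and it has the same non-zero singular values as $A$.

\begin{thm}\label{thm:small}
Let $0<p\leq2$ and let $a$ be a measurable element. Then $\|ag\|_{p,\infty}\asymp\|A\|_{p,\infty}$. Moreover $a$ obeys the Weyl law if and only if
\[
\lim_{t\to0}t^p\sum_{l\in\Z^d}N(t^2,A_l)=\frac{\|a\|_p^p}{2\pi d}\ .
\]
\end{thm}
\begin{proof}
Fix $q\in(d/\beta,p)$. The first statement follows from Proposition \ref{prop:model} and Lemma \ref{lem:lattice}. For the second we must show that $Y_\varphi$ obeys the Weyl law if and only if $Y_\E$ does. We may assume $\|a\|_p<\infty$.

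First let $\Pi_j$ be any fields of projections with $\Pi_jF\in L^2(\R^d;\cL_2)$. We claim that
\begin{equation}\label{eq:criterion}
\text{if (\ref{eq:defect}) holds for $X_L=Y_{w,L}$, then $Y_w$ obeys the Weyl law.}
\end{equation}
Indeed, for $\eta<1/2$, Lemma \ref{lem:szego} and (\ref{eq:fan}) give
\[
\delta_p(Y_w)\leq N_w(1-2\eta,F)+\limsup_{L\to\infty}L^{-d}N(\eta,(1-\Pi_j)Y_{w,L})\ .
\]
Let $j\to\infty$ and then $\eta\to0$, and combine with Proposition \ref{prop:lower}.

Now take for $\Pi_j(k)$ the spectral projection of $|F(k)^*|$ for the interval $(1/j,j]$. By (\ref{eq:volume}) we have $\Pi_jF\in L^2(\R^d;\cL_2)$ and $N_w(\eta,\Pi_jF)\uparrow N_w(\eta,F)$. For this choice Lemmas \ref{lem:szego} and \ref{lem:stable} give the converse of (\ref{eq:criterion}).

It remains to show that (\ref{eq:defect}) holds for $w=\varphi$ if and only if it holds for $w=\E$. Apply Lemma \ref{lem:lattice} to the field $(1-\Pi_j)F1_{s<\log L}$. Its first inequality gives the passage from $\varphi$ to $\E$. In the other direction we know that $Y_\E\in\cL_{p,\infty}$. So the $i$-th term of the sum in the second inequality is at most $C2^{i(q-p)}L^d\eta^{-p}$, uniformly in $j$ and $L$, and we conclude by dominated convergence.
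\end{proof}

\subsection{The algebra $\cA$}

We can now prove the result announced in (\ref{eq:weyl}).

\begin{thm}\label{thm:smooth}
Let $f\in\cA$ be non-zero. If $0<\alpha<\beta$, then $0<\|f\|_p<\infty$ and $f$ obeys the Weyl law. For all other real $\alpha,\beta$ the operator $\pi(f)g$ is not compact. In particular $\pi(f)g$ is trace class if and only if $\alpha>0$ and $\beta>n-1+\alpha$.
\end{thm}
\begin{proof}
The norm is finite by Lemma \ref{lem:factor}, and Theorem \ref{thm:large} covers $p>2$. Let $p\leq2$ and fix $0<q<\min(1,p)$. For $j\leq0$ and $k\in Q_l$ we have $\langle e^jk\rangle\asymp\langle e^jl\rangle$, so Lemma \ref{lem:factor} gives
\begin{equation}\label{eq:block}
\|1_{Q_l}FE_j\E\|_{\cL_q}\leq Ce^{\gamma j}\langle e^jl\rangle^{-M}\ .
\end{equation}
Taking $M>\gamma$ and summing $q$-th powers over $j\leq0$, we obtain $\|A_l^{1/2}\|_{\cL_q}\leq C\langle l\rangle^{-\gamma}$.

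We apply (\ref{eq:criterion}) with $w=\E$ and $\Pi_j=1_{1/j<|k|<j}$, which is allowed by Lemma \ref{lem:factor}. The operator $(1-\Pi_j)Y_{\E,L}$ is unitarily equivalent to
\[
L^\gamma1_{|k|\geq jL}Y_\E+L^\gamma1_{|k|\leq L/j}Y_\E\ .
\]
For large $L$ the first term has norm at most $Cj^{-\gamma}$. The $q$-th power of the $\cL_q$ quasi-norm of the second is at most $CL^dj^{\gamma q-d}$. Since $\gamma q<d$, condition (\ref{eq:defect}) holds, and Theorem \ref{thm:small} gives the Weyl law.

For the remaining parameters, choose a spectral projection $\Pi$ of $(P_0,\vec P)$ for a bounded set, with $\pi(f)\Pi\neq0$. The projections $Z_r\Pi Z_r^*$ tend strongly to zero as $|r|\to\infty$, while $\|\pi(f)Z_r\Pi Z_r^*\|$ is constant. On their ranges $g$ is bounded below as $r\to+\infty$ if $\alpha\leq0$, and as $r\to-\infty$ if $\beta\leq\alpha$. This rules out compactness.
\end{proof}

\section{The critical exponent}

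The value $p=2$ is of special interest, since it governs the symmetric form of the non-commutative integral. In this section we derive an explicit condition from Theorem \ref{thm:small}, and then show that it is sharp.

\subsection{A logarithmic condition}

Write $\xi(\theta)=a(\theta)R^{d/2}$. For a positive operator $W$ on $\cK$ define the moment
\[
\mom_a(W)=2\pi\int_{S^{d-1}}\|\xi(\theta)W^{1/2}\|_{\cL_2}^2d\theta\ ,
\]
so that $\mom_a(1)=\|a\|_2^2$. In contrast with the case of tori \cite{lz}, the condition below involves no Orlicz norm.

\begin{thm}\label{thm:log}
Let $p=2$. For every measurable element $a$ we have
\[
\|ag\|_{2,\infty}^2\leq C\,\mom_a\big(\log(2+|X_0|)\big)+C\,\mom_a\big(\log(2+R^{-1})\big)\ .
\]
If the right-hand side is finite, then $a$ obeys the Weyl law.
\end{thm}
\begin{proof}
Assume that the moments are finite. We are going to write $Y_\E$ as the sum of two operators. The first is Hilbert--Schmidt, with squared norm controlled by the moments. The second has $\cL_{2,\infty}$ quasi-norm at most $C\|a\|_2$. By Theorem \ref{thm:small} this proves the estimate.

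It also proves that $\delta_2(Y_\E)\leq C\|a\|_2^2$. The elements with kernel in $C_c^\infty(S^{d-1}\times\R^2)$ are dense for $\|\cdot\|_2$, have finite moments, and obey the Weyl law by Theorem \ref{thm:smooth}. Since $Y_\E$ is linear in $a$, the law then follows by approximation.

Let $\Omega$ be the union of the cubes with $|l|<2\sqrt d+2$. With $k=e^r\theta$ we have
\[
\|1_\Omega Y_\E\|_{\cL_2}^2\leq\int d\theta\int_{-\infty}^C\|\xi(\theta)1_{s<r}\|_{\cL_2}^2dr\leq C\,\mom_a\big(\log(2+R^{-1})\big)\ .
\]
On the other cubes $|k|\geq1$ and $|l|/2\leq|k|\leq2|l|$. There we may discard the unitary $V_{\log|k|}$ on the left and the projection $1_{s<0}$ on the right. This leaves $F_0(k)|k|^{iX_0}\E$, where $F_0(k)=|k|^{-d/2}\xi(\theta)$ outside $\Omega$ and $F_0=0$ on $\Omega$.

On $Q_l$ we split this operator according to whether $|X_0|>|l|$ or not. The first part has squared Hilbert--Schmidt norm at most
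\[
\int d\theta\int_0^\infty\|\xi(\theta)1_{|X_0|>e^r/2}\|_{\cL_2}^2dr\leq C\,\mom_a\big(\log(2+|X_0|)\big)\ .
\]
For the second part we expand
\[
|k|^{iX_0}1_{|X_0|\leq|l|}=\sum_{m\geq0}\frac{i^m}{m!}\Big(|l|\log\frac{|k|}{|l|}\Big)^m\cdot\Big(\frac{X_0}{|l|}\Big)^m|l|^{iX_0}1_{|X_0|\leq|l|}\ .
\]
The scalar factor is bounded by $C^m/m!$. The operator factor is a contraction which is constant on each cube, and so commutes with $\E$. Hence it only remains to prove that $\|F_0\E\|_{2,\infty}\leq C\|a\|_2$.

Let $\mathcal P_j$ be the nested partitions of $S^{d-1}$ obtained by projecting radially the dyadic cubes of side $2^{-j}$ on the faces of $[-1,1]^d$. For $d=1$ each partition consists of the two points. For $\Sigma\in\mathcal P_j$ put $\rho_\Sigma=\int_\Sigma\xi^*\xi\,d\theta$. If $2^j\leq|l|<2^{j+1}$, then
\[
\int_{Q_l}F_0^*F_0\,dk\leq C2^{-j}\sum_\Sigma\rho_\Sigma\ ,
\]
where the sum is over the cells of $\mathcal P_j$ which meet the radial projection of $Q_l$. There are boundedly many such cells, and each cell occurs for $O(2^j)$ values of $l$. Therefore
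\[
N(Ct,F_0\E)\leq C\sum_{j\geq0}2^j\sum_{\Sigma\in\mathcal P_j}N(1,2^{-j}t^{-2}\rho_\Sigma)\ .
\]
In the scalar case one would bound this sum by a stopping time argument. We use instead the operator monotone function $\Theta(z)=z/(1+z)$, which satisfies $1_{z>1}\leq6z(\Theta(z)-\Theta(z/2))$ for $z\geq0$. Put $z_j(\theta)=2^{-j}t^{-2}\rho_\Sigma$ for $\theta\in\Sigma\in\mathcal P_j$. The double sum is at most
\[
6t^{-2}\int\Tr\Big(\xi(\theta)^*\xi(\theta)\sum_{j\geq0}\big[\Theta(z_j(\theta))-\Theta(z_j(\theta)/2)\big]\Big)d\theta\ .
\]
Since the partitions are nested, $z_{j+1}(\theta)\leq z_j(\theta)/2$ as operators. So the $j$-th bracket is at most $\Theta(z_j)-\Theta(z_{j+1})$, and the sum over $j$ is at most the identity. This gives $N(Ct,F_0\E)\leq Ct^{-2}\|a\|_2^2$.
\end{proof}

\subsection{Optimality}

Now we show that Theorem \ref{thm:large} fails for every $p\leq2$, even for bounded elements, and that both logarithms are needed.

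\begin{prop}\label{prop:counter}
Let $W:[0,\infty)\to[1,\infty)$ be continuous, with $W(x)=o(\log x)$ as $x\to\infty$.
\begin{enumerate}
\item If $p<2$, there is $a\in\cM$ with $\|a\|_p<\infty$ and $ag\notin\cL_{p,\infty}$.
\item If $p=2$, there is $a\in\cM$ with finite moments of $W(|X_0|)$ and $\log(2+R^{-1})$, such that $ag\notin\cL_{2,\infty}$.
\item If $p=2$, there is a measurable element $a$ with finite moments of $\log(2+|X_0|)$ and $W(R^{-1})$, such that $ag$ is unbounded.
\end{enumerate}
\end{prop}
\begin{proof}
In each case the conditions on $a$ define a complete quasi-normed space. The map $a\mapsto Y_\varphi$ has closed graph, since convergence in this space gives convergence of $a(\theta)R^\gamma$ almost everywhere along a subsequence. By the closed graph theorem it suffices to show that this map is not bounded. Here we use Proposition \ref{prop:model}, and the fact that $Y_\varphi$ is bounded whenever $ag$ is.

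We regard $Y_\varphi$ as multiplication by $F$ on $H^\beta(\R^d;L^2(-\infty,0))$. For $\Sigma\subset S^{d-1}$ and a real unit vector $v\in\cK$, define $a$ by $a(\theta)R^\gamma=|\Sigma|^{-1/2}1_\Sigma(\theta)|v\rangle\langle v|$. Then
\begin{equation}\label{eq:trial}
\|(F\Psi)(e^r\theta)\|=e^{-\gamma r}|\Sigma|^{-1/2}1_\Sigma(\theta)\Big|\int v(s+r)\Psi(s,e^r\theta)ds\Big|\ .
\end{equation}

For the first two claims let $m$ be large and take $v=m^{1/2}1_{[b,b+1/m]}$. Let $j$ run over the even integers in an interval, with the following choices:
\begin{itemize}
\item for $p<2$, we take $\Sigma=S^{d-1}$, $b=0$ and $1\leq j\leq m$;
\item for $p=2$, we take a cap $\Sigma$ of radius $1/m$, $b=(1-1/d)\log m$ and $mb+1\leq j\leq m\log m$.
\end{itemize}
In both cases $\|a\|$ and $\|a\|_p$ are bounded in $m$, and the sets
\[
\Omega_j=\{e^r\theta:\theta\in\Sigma,\ j\leq mr\leq j+1\}
\]
have bounded diameter. Let $\chi_j$ be translates of a fixed test function, with $\chi_j=1$ on $\Omega_j$. Put
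\[
\Psi_j(s,k)=m^{1/2}1_{I_j}(s)\chi_j(k)\ ,\qquad I_j=\Big[b-\frac{j+1}m,\ b-\frac{j-1}m\Big]\subset(-\infty,0]\ .
\]
These vectors are orthogonal, and their common norm does not depend on $m$. On $\Omega_j$ the integral in (\ref{eq:trial}) equals one for $\Psi_j$ and vanishes for the other vectors. Hence
\[
\Big\|F\sum_jz_j\Psi_j\Big\|^2\geq\sum_j|z_j|^2\int_{j/m}^{(j+1)/m}e^{(d-2\gamma)r}dr\geq\frac1{Cm}\sum_j|z_j|^2\ .
\]
So $Y_\varphi$ has at least one singular value of size $C^{-1}m^{-1/2}$ or more for each $j$.

For $p<2$ this gives $\|Y_\varphi\|_{p,\infty}^p\geq m^{1-p/2}/C$, proving the first claim. For $p=2$ it gives $\|Y_\varphi\|_{2,\infty}^2\geq(\log m)/C$. On the other hand $R\geq1$ on the support of $v$, and taking the Fourier transform of $v$ we find
\[
\mom_a(W(|X_0|))\leq C\int W(m|x|)\min(1,x^{-2})dx=o(\log m)\ .
\]
This proves the second claim.

For the third take $\Sigma=S^{d-1}$, $v=m^{-1/2}1_{[-m,0]}$ and $\Psi=v(s)\chi(k)$, where $\chi$ is a test function equal to one on the unit ball. For $-m/2\leq r\leq0$ the integral in (\ref{eq:trial}) is at least $1/2$, so $\|Y_\varphi\|^2\geq m/C$. The moment of $\log(2+|X_0|)$ is bounded, while that of $W(R^{-1})$ is $o(m)$.
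\end{proof}

\section{The non-commutative integral}

In this section we recover the weight $\omega$ from the operator $G=\cE(\cD^2+\mu^2)^{-n/2}$. Both $G$ and $G^{1/2}$ are of the form (\ref{eq:g}), with $p=1$ and $p=2$ respectively. In both cases the constant in the Weyl law is
\[
c_n=\frac{\pi^{n/2}}{(n-1)(2\pi)^n\,\Gamma(n/2)}\ .
\]
A trace on $\cL_{1,\infty}$ is called \textit{normalized} if it takes the value one on the diagonal operator with entries $1/i$. It need not be positive or continuous.

\begin{thm}\label{thm:integral}
For every $x\in\cM_+$ we have, in $[0,\infty]$,
\[
\lim_{m\to\infty}\frac1{\log m}\sum_{i\leq m}\sigma_i(G^{1/2}xG^{1/2})=c_n\,\omega(x)\ .
\]
For every $f\in\cA$ the operator $\pi(f)G$ belongs to $\cL_{1,\infty}$, and every normalized trace takes the value $c_n\,\omega(f)$ on it.
\end{thm}
\begin{proof}
Given $m\geq2$, let $J=\lceil d^{-1}\log m\rceil$. Regarding $G$ as a function of $(s,\vec p)$, we have
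\[
\int G(s,\vec p)d\vec p=\frac{\pi^{n/2}}{\Gamma(n/2)}\big((e^s-1)^2+\mu^2e^{2s}\big)^{-1/2}\ .
\]
This formula and the bound $G\leq Ce^{ds}$ give
\begin{equation}\label{eq:cut}
(2\pi)^{-n}\int_{s\geq-J}G=c_n\log m+O(1)\ ,\qquad\|G1_{s<-J}\|\leq C/m\ .
\end{equation}

For the first statement put $a=x^{1/2}$. Proposition \ref{prop:lower} with $p=2$ gives
\[
\liminf_{i\to\infty}i\,\sigma_i(aG^{1/2})^2\geq c_n\omega(x)\ ,
\]
which implies the lower bound. If $\omega(x)<\infty$, then Lemma \ref{lem:hs} and (\ref{eq:cut}) give
\[
\sum_{i\leq m}\sigma_i(aGa)\leq\|aG^{1/2}1_{s\geq-J}\|_{\cL_2}^2+C\|x\|=c_n\omega(x)\log m+O(1)\ .
\]
Since $aGa$ and $G^{1/2}xG^{1/2}$ have the same singular values, this is the upper bound.

Now let $T=\pi(f)G$, which is in $\cL_{1,\infty}$ by Theorem \ref{thm:smooth}, and put $T_J=T1_{s\geq-J}$. Fix $q$ with $d/n<q<1$. The estimate (\ref{eq:block}) holds for this $q$, with $\gamma=d$ and $M>d/q$. Summing over $l$ and over $-J<j\leq0$, we get
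\[
\|F1_{-J\leq s<0}\E\|_{\cL_q}^q\leq Ce^{d(1-q)J}\ .
\]
By Lemma \ref{lem:lattice} and the first part of Proposition \ref{prop:model}, it follows that $\|T_J\|_{q,\infty}^q\leq Cm^{1-q}$. Hence $T_J$ is trace class and $\sum_{i>m}\sigma_i(T_J)=O(1)$.

For $s,s'\geq-J$ the kernel of $T_J$ is the continuous function
\[
(2\pi)^{-n}\tilde f(s-s',e^sk)\int e^{iu\cdot(k-k')}G(s',e^{-s'}u)du\ .
\]
The trace is therefore its integral over the diagonal \cite{brislawn}. By (\ref{eq:cut}) we find $\Tr T_J=c_n\omega(f)\log m+O(1)$.

Let $S$ and $S_J$ be the real parts, or else the imaginary parts, of $T$ and $T_J$. Order their eigenvalues by decreasing modulus. Let $\Pi$ project onto the first $m$ eigenvectors of $S$, and let $\Pi'$ project onto the span of these and of the first $m$ eigenvectors of $S_J$. Then
\[
\Tr(\Pi S)-\Tr S_J=\Tr(\Pi'(S-S_J))-\Tr((\Pi'-\Pi)S)-\Tr((1-\Pi')S_J)\ .
\]
The three terms are bounded by $2m\|S-S_J\|$, by $m\,\sigma_{m+1}(S)$ and by $\sum_{i>m}\sigma_i(S_J)$, all of which are $O(1)$. So the sum of the first $m$ eigenvalues of $S$ is $z\log m+O(1)$, where $z$ is the real or the imaginary part of $c_n\omega(f)$. For a self-adjoint operator in $\cL_{1,\infty}$, this condition implies that every normalized trace takes the value $z$, see \cite{dfww} and \cite[Theorem 10.1.3]{lsz}. The result follows by linearity.
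\end{proof}

By Proposition \ref{prop:counter}, the logarithmic mean in the first statement cannot be dispensed with: there are $x\in\cM_+$ of finite weight with $G^{1/2}xG^{1/2}\notin\cL_{1,\infty}$. If $x^{1/2}$ has the two logarithmic moments, then Theorem \ref{thm:log} gives the stronger conclusion $i\,\sigma_i(G^{1/2}xG^{1/2})\to c_n\omega(x)$.

Finally we restore $\lambda$ and the spinors. For the weight $\Tr(\cE^\alpha\,\cdot)$ of \cite{mat2} at its spectral dimension, the coefficient in (\ref{eq:weyl}) is proportional to $\lambda^{\alpha-1}$. So $\alpha=1$ is the only choice for which it has a finite non-zero classical limit. The constant $2^{[n/2]}c_n$ is $n/(2n-2)$ times the one in Connes' formula on $\R^n$. In two dimensions the two agree, and both are equal to $1/2\pi$.

\end{document}
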